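# Credible balls in arbitrary norms and the multivariate Behrens–Fisher problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ independent Gaussian samples in $\mathbb R^p$ have unknown means and unknown, unrelated covariance matrices. For $p=1$, Taraldsen recently proved that the Behrens–Fisher posterior interval for a linear combination of the means never undercovers. We extend the Behrens–Fisher solution to every dimension and to balls in an arbitrary norm. The radius is computed from pseudo-posteriors induced by the conjugate Inverse Wishart law. The coverage is at least nominal, with no remainder term, for all covariance matrices, all levels and all sample sizes exceeding $p$. It is also asymptotically exact. For one sample, or for proportional covariances, we prove the same for the Jeffreys posterior itself. The main tool is a one-sided Gaussian comparison derived from the (B)-theorem.

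## 1 Introduction

Suppose we observe $k$ independent samples, the $i$-th consisting of $n_i$ i.i.d. vectors from $\mathcal N(\mu_i^*,\Sigma_i^*)$ in $\mathbb R^p$. The target and its usual estimator are

$$\delta^*=\sum_{i=1}^k c_i\mu_i^*,\qquad \hat\delta=\sum_{i=1}^k c_i\bar X_i ,$$

where the $c_i\ne0$ are given. The Behrens–Fisher problem asks for a confidence set for $\delta^*$ when nothing is known about the matrices $\Sigma_i^*$.

For $p=1$, Behrens [3] and Fisher [11] proposed what is now recognized as the credible interval of the Jeffreys posterior. Robinson [24] found numerically that it is conservative. A proof, based on a weighted geometric mean, was given fifty years later by Taraldsen [27]. Another conservative interval goes back to Hsu [16].

For $p\ge2$ the finite sample theory is far less complete. The common procedures, such as that of James [17], are approximate. Bennett's region [4] is exact, but it depends on an arbitrary pairing of the observations. The stochastic bounds for the Wald statistic studied by Eaton and Olshen [8] and by Qiu and Zhang [23] assume proportional covariances. Johnson and Weerahandi [18] gave a Bayesian solution, and the related generalized $p$-value was assessed numerically in [12]. One can always maximize over a preliminary confidence region for the covariances [5], at the price of part of the error probability and an enlarged radius.

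Moreover, applications often prescribe the shape of the set. The maximum norm gives simultaneous intervals, and the range $\max_jx_j-\min_jx_j$ gives all pairwise comparisons. For such shapes the error is not pivotal even when $k=1$. The one-sample Jeffreys posterior is known to reproduce Hotelling's ellipsoid [13]. For credible or bootstrap balls of a prescribed shape, the coverage results known to us contain remainder terms; see [2, 14, 28]. There is no general reason for these terms to have a favourable sign, since some inferences from this prior are strongly inconsistent [9].

Our starting point is the method of Silin and Spokoiny [25], developed for spectral projectors. They represent the Inverse Wishart posterior through noise whose law is free of the data. They then condition on part of this noise, so that the leading term becomes exactly Gaussian with a random covariance. Coverage is thereby reduced to a comparison of Gaussian ball probabilities. We follow this scheme, but replace their approximate comparison by a one-sided inequality with no error term. It comes from the (B)-theorem of Cordero-Erausquin, Fradelizi and Maurey [6].

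The paper makes three contributions.

- We construct a nonrandomized confidence ball for the multivariate Behrens–Fisher problem that is valid for every norm, every level and arbitrary covariances. For $p=1$ it is the Behrens–Fisher interval.
- We show that Jeffreys credible balls in any norm are confidence sets, for one sample and for samples with proportional covariances.
- We show that the exponent of the Jeffreys prior is the largest one with this property for one sample.

Section 2 states the results and their limits. Section 3 discusses computation, and Section 4 proves the coverage inequalities. Appendix A lists the known results we use, and Appendix B contains the remaining proofs.

## 2 Problem and main results

### 2.1 Notations

We write $\|x\|$ for the Euclidean norm, $\|A\|_\infty$ for the spectral norm, $I$ for the identity matrix and $\preceq$ for the Loewner order. A *density matrix* is a matrix $W\succeq0$ with $\operatorname{Tr}W=1$. The simplex of probability vectors in $\mathbb R^k$ is denoted by $\Delta_k$.

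The standard Gaussian measure on $\mathbb R^p$ is $\gamma$. Throughout, $Z\sim\gamma$ and $\theta$ is uniform on the unit sphere, and both are independent of all other variables. We put $x_-=\max(-x,0)$. The relation $a\lesssim b$ means $a\le Cb$ for an absolute constant $C$.

### 2.2 Setup and problem

Assume that $\Sigma_i^*\succ0$ and $\nu_i=n_i-1\ge p$ for all $i$. Let $\hat\Sigma_i$ be the unbiased sample covariance matrices, and set

$$S_i=\frac{c_i^2}{n_i}\hat\Sigma_i,\qquad S=\sum_{i=1}^kS_i .$$

Fix $\alpha\in(0,1)$ and a nonzero seminorm $\rho$ on $\mathbb R^p$ that does not depend on the data. We seek a radius $r=r(S_1,\dots,S_k)$ such that $\mathbb P(\rho(\hat\delta-\delta^*)\le r)\ge1-\alpha$ for all values of the parameters.

### 2.3 Pseudo-Bayesian framework and credible balls

Give each pair $(\mu_i,\Sigma_i)$ the independence Jeffreys prior $\det(\Sigma_i)^{-(p+1)/2}d\mu_i\,d\Sigma_i$. The posterior of $\Sigma_i$ is the Inverse Wishart law $\mathcal{IW}_p(\nu_i\hat\Sigma_i,\nu_i)$, and the posterior of $\mu_i$ is a multivariate Student law; see Lemma A.1. Let

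$$v_i\sim\chi^2_{\nu_i-p+1}/\nu_i,\qquad i=1,\dots,k,$$

be independent of each other and of the data. Then the posterior of $\delta=\sum_i c_i\mu_i$ has the representation

$$\delta-\hat\delta\ \stackrel d=\ \Big(\sum_{i=1}^k\frac{S_i}{v_i}\Big)^{1/2}Z. \tag{2.1}$$

In a direction $a\ne0$, the $i$-th sample contributes the share $w_i(a)=a^\top S_ia/a^\top Sa$ of the estimated variance. Define

$$\widehat{\mathcal W}=\operatorname{conv}\{w(a):a\neq0\}\subset\Delta_k .$$

For $w\in\Delta_k$, let the *pseudo-posterior* $\Pi_w$ be given by

$$\delta-\hat\delta\ \stackrel d=\ \Big(\sum_{i=1}^k\frac{w_i}{v_i}\Big)^{1/2}S^{1/2}Z. \tag{2.2}$$

Thus $\Pi_{w(a)}$ is an elliptical law under which $a^\top\delta$ has its true posterior distribution. Let $r_\alpha(w)$ be the $(1-\alpha)$-quantile of $\rho(\delta-\hat\delta)$ under $\Pi_w$, and put

$$r_\alpha^\circ=\max_{w\in\widehat{\mathcal W}}r_\alpha(w).$$

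**Theorem 2.1.** *For all $p,k\ge1$, all $n_i>p$, all $\mu_i^*$ and $\Sigma_i^*\succ0$, every nonzero seminorm $\rho$ and every $\alpha\in(0,1)$,*

$$\mathbb P\big(\rho(\hat\delta-\delta^*)\le r_\alpha^\circ\big)\ \ge\ 1-\alpha. \tag{2.3}$$

*Moreover,*

$$\mathbb P\big(\rho(\hat\delta-\delta^*)\le r_\alpha^\circ\big)-(1-\alpha)\ \lesssim\ \sum_{i=1}^k\frac p{\sqrt{\nu_i}}. \tag{2.4}$$

**Remark 2.1.** If $p=1$ or $k=1$, the set $\widehat{\mathcal W}$ is a single point, and (2.2) coincides with (2.1). For $p=1$, inequality (2.3) is the validity of the Behrens–Fisher interval proved in [27]. Our claim of novelty concerns $p\ge2$.

**Remark 2.2.** Since (2.3) holds for all covariances, it remains true when the samples are Gaussian only conditionally on random matrices $\Sigma_1^*,\dots,\Sigma_k^*$.

### 2.4 Frequentist coverage of the posterior itself

Let $r_\alpha^{J}$ be the $(1-\alpha)$-quantile of $\rho(\delta-\hat\delta)$ under the posterior (2.1).

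**Theorem 2.2.** *Suppose that $k=1$ or, more generally, that $\Sigma_1^*,\dots,\Sigma_k^*$ are proportional, with unknown factors. Then (2.3) and (2.4) hold with $r_\alpha^J$ in place of $r_\alpha^\circ$.*

The next result concerns the choice of the prior. Let $k=1$ and $c_1=1$, and drop the sample index. For $b>p-1-\nu$, consider the prior $\det(\Sigma)^{-(p+1+b)/2}d\mu\,d\Sigma$. Its posterior is

$$\mu-\bar X\stackrel d=S^{1/2}Z/\sqrt{v^{(b)}},\qquad v^{(b)}\sim\chi^2_{\nu-p+1+b}/\nu. \tag{2.5}$$

Let $C_b(\alpha)$ be the coverage probability of its $(1-\alpha)$-credible $\rho$-ball centred at $\bar X$.

**Theorem 2.3.**

*(i) If $b\le0$, then $C_b(\alpha)\ge1-\alpha$ for all $\alpha$.*

*(ii) If $\rho$ is a norm, then for every $\Sigma^*\succ0$*

$$\lim_{\alpha\to1}\frac{C_b(\alpha)}{1-\alpha}=\frac{\mathbb E\,(v^{(0)})^{p/2}}{\mathbb E\,(v^{(b)})^{p/2}} .$$

*This limit equals $1$ for $b=0$ and is less than $1$ for every $b>0$.*

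*(iii) If $b=p-1$, then $C_b(\alpha)\ge1-2\alpha$. This also holds for $2\le n\le p$, with (2.5) taken as a definition.*

The case $b=p-1$ is the Fisher–Cornish distribution [13], for which every linear functional has exact coverage. By (ii), validity for all norms is therefore not a formal consequence of validity in each direction.

**Remark 2.3.** The seminorm cannot depend arbitrarily on the data. Take $k=1$, $\Sigma^*=I$ and $p/n\to y\in(0,1)$. Let $a$ be a unit eigenvector for the smallest eigenvalue of $\hat\Sigma$. Then $\sqrt n\,a^\top(\bar X-\mu^*)$ is standard normal. By [26], however, the posterior variance of $\sqrt n\,a^\top\mu$ tends to $(1-\sqrt y)^2/(1-y)<1$.

**Remark 2.4.** We do not prove that $r_\alpha^J$ is valid for non-proportional covariances; in that case our guarantee is for $r_\alpha^\circ$. We also do not treat the ellipsoid of [18], whose shape is data-dependent. Finally, the failure in Theorem 2.3(ii) is established only at low credibility levels.

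## 3 Computation and an example

Draw copies of $(Z,v_1,\dots,v_k)$ and evaluate $\rho(S^{1/2}Z)$ once for each draw. By (2.2), changing $w$ only rescales these numbers, so the same draws serve for all $w$. For $k=2$ the maximization is one-dimensional: $w_1$ runs between the smallest and the largest eigenvalue of $S^{-1}S_1$. Our theorems concern the exact quantiles, and we report no simulations.

Some bounds in the proof can be evaluated explicitly. Let $k=1$, $p=2$, $\Sigma^*=I$ and $\rho=\|\cdot\|$, and define $t$ by $(1+t/\nu)^{-(\nu-1)/2}=\alpha$. By symmetry, Lemma 4.1 below holds with $W=I/2$ and gives $n(r_\alpha^J)^2\ge t\det(\hat\Sigma)^{1/2}$. The variable $\nu\det(\hat\Sigma)^{1/2}$ has the Gamma law with shape $\nu-1$, so

$$\mathbb P\big(\|\bar X-\mu^*\|>r_\alpha^J\big)\le\Big(1+\frac t\nu+\frac{t^2}{4\nu^2}\Big)^{-(\nu-1)/2}<\alpha .$$

For $\alpha=0.05$, this bound is about $0.031$ at $\nu=10$ and $0.046$ at $\nu=50$.

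## 4 Main proofs

Put $A_i=c_i^2\Sigma_i^*/n_i$ and $A=\sum_iA_i$. Multiply the data by $A^{-1/2}$ and replace $\rho$ by $\rho(A^{1/2}\,\cdot)$. This leaves $\widehat{\mathcal W}$, the radii and the coverage events unchanged. Hence we may assume that

$$\sum_iA_i=I,\qquad \hat\delta-\delta^*\sim\gamma,\qquad S_i=A_i^{1/2}U_iA_i^{1/2}.$$

Here the $\nu_iU_i$ are standard Wishart matrices with $\nu_i$ degrees of freedom. They are independent of each other and of $\hat\delta$.

For a positive random variable $v$ and a fixed matrix $C\succ0$, define $Q_v(C)$ by

$$\mathbb P\big(\rho(C^{1/2}Z)\le Q_v(C)\sqrt v\big)=1-\alpha .$$

The number $Q_v(C)$ is positive and unique. Indeed, $\rho(C^{1/2}Z)$ has the law of $\|Z\|\rho(C^{1/2}\theta)$, and the second factor is positive almost surely. So the distribution function of $\rho(C^{1/2}Z)/\sqrt v$ is continuous and strictly increasing on $[0,\infty)$.

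For $w\in\Delta_k$ we write

$$v_w=\prod_{i=1}^kv_i^{w_i}.$$

The logarithm of a $\chi^2_m$ variable has density proportional to $\exp(my/2-e^y/2)$, which is log-concave. By Theorem A.3, the density of $\log v_w$ is log-concave too.

### 4.1 Proof of Theorem 2.1

We prove (2.3) in four steps. The bound (2.4) is proved in Appendix B.1.

**Step 1.** We begin with the one-sided Gaussian comparison. The use of Prékopa's theorem to pass from the (B)-theorem to Gaussian mixtures is taken from [10].

**Lemma 4.1.** *Suppose that $\log v$ has a log-concave density. Put $q=Q_v(I)$ and*

$$B=\tfrac12\,\mathbb E\big[(I-ZZ^\top)\mathbf 1\{\rho(Z)\le q\sqrt v\}\big].$$

*Then $B\succeq0$ and $B\neq0$. The density matrix $W=B/\operatorname{Tr}B$ satisfies*

$$Q_v(C)\ \ge\ q\exp\big\{\tfrac12\operatorname{Tr}(W\log C)\big\}\qquad\text{for all }C\succ0 .$$

*Proof.* Let $K=\{\rho\le1\}$ and let $f$ be the density of $\log v$. For a symmetric matrix $H$, conditioning on $v$ gives

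$$M(H):=\mathbb P\big(\rho(e^{H/2}Z)\le q\sqrt v\big)=\int\gamma\big(qe^{y/2}e^{-H/2}K\big)f(y)\,dy .$$

Apply Theorem A.4 in an eigenbasis of $H$. It shows that $(t,y)\mapsto\gamma(qe^{y/2}e^{-tH/2}K)$ is log-concave. By Theorem A.3, so is $t\mapsto M(tH)$.

We have $M(0)=1-\alpha$. Differentiating the density of $\mathcal N(0,e^{tH})$ gives

$$\frac d{dt}M(tH)\Big|_{t=0}=-\operatorname{Tr}(BH).$$

A positive log-concave function is maximal at any critical point. Therefore

$$\operatorname{Tr}(BH)=0\quad\Longrightarrow\quad M(H)\le1-\alpha. \tag{4.1}$$

If $H\succeq0$ and $t\ge0$, then $M(tH)\le M(0)$ by Theorem A.2. Hence $B\succeq0$. Since $M(tI)\to1$ as $t\to-\infty$, (4.1) rules out $B=0$.

Given $C$, put $\xi=\operatorname{Tr}(W\log C)$ and $H=\log C-\xi I$. Then $\operatorname{Tr}(BH)=0$, and (4.1) reads

$$\mathbb P\big(\rho(C^{1/2}Z)\le qe^{\xi/2}\sqrt v\big)\le1-\alpha .$$

Thus $Q_v(C)\ge qe^{\xi/2}$. ∎

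**Step 2.** Next we compare $\exp\operatorname{Tr}(W\log U_i)$ with the posterior variable $v_i$. For positive random variables, write $X\trianglerighteq Y$ if

$$\mathbb E\,\varphi(X^{p/2})\ge\mathbb E\,\varphi(Y^{p/2})$$

for every bounded nondecreasing concave function $\varphi$ on $(0,\infty)$. Each such $\varphi$ is a constant plus a nonnegative mixture of the functions $y\mapsto\min(y,c)$, $c>0$. So it suffices to check these functions. The relation $\trianglerighteq$ is transitive and depends only on the two laws.

**Lemma 4.2.**

*(i) If $X\trianglerighteq Y$, then $\mathbb P(\rho(Z)\le q\sqrt X)\ge\mathbb P(\rho(Z)\le q\sqrt Y)$ for every $q>0$.*

*(ii) Let $X_1,\dots,X_k$ be independent, and likewise $Y_1,\dots,Y_k$. If $X_i\trianglerighteq Y_i$ for all $i$ and $w\in\Delta_k$, then $\prod_i X_i^{w_i}\trianglerighteq\prod_i Y_i^{w_i}$.*

*Proof.* (i) The density of $\|Z\|^p$ is proportional to $\exp(-s^{2/p}/2)$, which is decreasing. Hence its distribution function $F$ is concave. It follows that

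$$\varphi(y)=\mathbb P\big(\rho(Z)\le qy^{1/p}\big)=\mathbb E\,F\big(yq^p/\rho(\theta)^p\big)$$

is bounded, nondecreasing and concave.

(ii) If $\varphi$ has these three properties, so does $y\mapsto\varphi(ay^{w_i})$ for each $a>0$. We can therefore replace the factors one at a time, conditioning on the others. ∎

The comparison rests on a bound for the volume of the intersection of a ball and an ellipsoid.

**Lemma 4.3.** *For every symmetric matrix $L$,*

$$\mathbb E\min\big\{1,(\theta^\top e^{-L}\theta)^{-p/2}\big\}\ \le\ \exp\Big\{-\frac p2\,\mathbb E(\theta^\top L\theta)_-\Big\}.$$

*Proof.* We may take $L=\operatorname{diag}(l_1,\dots,l_p)$. Let $\mathbb B$ be the Euclidean unit ball. In polar coordinates,

$$V(t):=\frac{\operatorname{vol}(\mathbb B\cap e^{tL/2}\mathbb B)}{\operatorname{vol}(\mathbb B)}=\mathbb E\min\big\{1,(\theta^\top e^{-tL}\theta)^{-p/2}\big\}.$$

Now use the substitution $x_j=\pm e^{y_j}$, which is standard for unconditional bodies [6]. It shows that $V(t)$ is a constant multiple of

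$$\int_{\mathbb R^p}e^{y_1+\dots+y_p}\,\mathbf 1\Big\{\sum_je^{2y_j}\le1,\ \sum_je^{2y_j-tl_j}\le1\Big\}\,dy .$$

The integrand is log-concave in $(t,y)$, so $V$ is log-concave by Theorem A.3. We have $V(0)=1$, and dominated convergence gives $V'(0+)=-\frac p2\mathbb E(\theta^\top L\theta)_-$. The claim is the tangent inequality $\log V(1)\le V'(0+)$. ∎

**Lemma 4.4.** *Let $U\succ0$ be a random matrix with $OUO^\top\stackrel d=U$ for every orthogonal $O$. Then for every deterministic density matrix $W$,*

$$\exp\operatorname{Tr}(W\log U)\ \trianglerighteq\ \frac1{\theta^\top U^{-1}\theta}.$$

*Proof.* Fix $c\in\mathbb R$ and put $L=\log U-cI$. Let $O$ be a Haar orthogonal matrix independent of $U$. Then $\zeta=\operatorname{Tr}(WOLO^\top)$ has the law of $\operatorname{Tr}(W\log U)-c$.

Write $W=\sum_j\lambda_je_je_j^\top$ with orthonormal $e_j$. Then $\zeta=\sum_j\lambda_j\theta_j^\top L\theta_j$, where each $\theta_j=O^\top e_j$ is uniform on the sphere. The $\lambda_j$ are nonnegative and sum to one, so convexity gives

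$$\mathbb E(\zeta_-\mid U)\le\mathbb E\big((\theta^\top L\theta)_-\mid U\big).$$

Note that $\min\{1,e^{p\zeta/2}\}=e^{-p\zeta_-/2}$. By Jensen's inequality and Lemma 4.3,

$$\begin{aligned}
\mathbb E\big(\min\{1,e^{p\zeta/2}\}\mid U\big)&\ge\exp\Big\{-\frac p2\,\mathbb E\big((\theta^\top L\theta)_-\mid U\big)\Big\}\\
&\ge\mathbb E\Big(\min\big\{1,e^{-pc/2}(\theta^\top U^{-1}\theta)^{-p/2}\big\}\,\Big|\,U\Big).
\end{aligned}$$

Take expectations and multiply by $e^{pc/2}$. As $c$ is arbitrary, the lemma follows. ∎

Together with Lemma A.1(ii), this gives

$$\exp\operatorname{Tr}(W\log U_i)\trianglerighteq v_i\qquad\text{for every deterministic density matrix }W. \tag{4.2}$$

**Step 3.** We choose deterministic weights adapted to the true covariances. They are used only in the proof.

For $w\in\Delta_k$, let $q(w)$, $B(w)$ and $W(w)$ be given by Lemma 4.1 with $v=v_w$. The function $(w,r)\mapsto\mathbb P(\rho(Z)\le r\sqrt{v_w})$ is continuous and is strictly increasing in $r$. Hence $q(w)$ is continuous. Since $\rho(Z)$ has no atoms, dominated convergence shows that $B(w)$ and $W(w)$ are continuous.

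Because $\sum_iA_i=I$, the continuous map $w\mapsto(\operatorname{Tr}(A_iW(w)))_{i\le k}$ sends $\Delta_k$ into itself. By Brouwer's theorem it has a fixed point $w$. Write $q=q(w)$ and $W=W(w)$. Then

$$w_i=\operatorname{Tr}(A_iW)>0,\qquad i=1,\dots,k. \tag{4.3}$$

Consequently each $W_i=A_i^{1/2}WA_i^{1/2}/w_i$ is a deterministic density matrix. Define

$$Y_i=\exp\operatorname{Tr}(W_i\log U_i).$$

**Step 4.** We claim that, for almost every realization of the data,

$$r_\alpha^\circ\ \ge\ q\prod_{i=1}^kY_i^{w_i/2}. \tag{4.4}$$

Fix data with all $S_i\succ0$. The set $\widehat{\mathcal W}$ is compact and convex, and its points have positive coordinates. Let $\hat w$ maximize $x\mapsto\sum_iw_i\log x_i$ over $\widehat{\mathcal W}$, and put

$$t_i=w_i/\hat w_i,\qquad\tau=\prod_it_i^{w_i},\qquad\tilde S=\sum_it_iS_i .$$

The first-order condition at $\hat w$ gives $\sum_it_ix_i\le\sum_it_i\hat w_i=1$ for all $x\in\widehat{\mathcal W}$. Taking $x=w(a)$ for every $a\ne0$, we obtain $\tilde S\preceq S$. The arithmetic–geometric mean inequality gives

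$$\sum_i\frac{\hat w_i}{v_i}=\sum_i\frac{w_i}{t_iv_i}\ge\frac1{\tau v_w}.$$

Thus, conditionally on $v_1,\dots,v_k$, the vector $\delta-\hat\delta$ under $\Pi_{\hat w}$ is centred Gaussian with covariance at least $\tilde S/(\tau v_w)$. By Theorem A.2 and Lemma 4.1,

$$r_\alpha^\circ\ge r_\alpha(\hat w)\ge Q_{v_w}(\tilde S/\tau)\ge q\exp\big\{\tfrac12\operatorname{Tr}(W\log\tilde S)-\tfrac12\log\tau\big\}.$$

Since $\tilde S=\sum_iA_i^{1/2}(t_iU_i)A_i^{1/2}$, Theorem A.5 gives

$$\log\tilde S\succeq\sum_iA_i^{1/2}(\log U_i)A_i^{1/2}+\sum_i(\log t_i)A_i .$$

Take the trace against $W$ and use (4.3):

$$\operatorname{Tr}(W\log\tilde S)\ge\sum_iw_i\log Y_i+\log\tau .$$

The data-dependent term $\log\tau$ cancels, which proves (4.4).

The variables $Y_i$ are independent of each other and of $\hat\delta-\delta^*\sim\gamma$. By (4.2) and Lemma 4.2(ii), we have $\prod_iY_i^{w_i}\trianglerighteq v_w$. Now (4.4) and Lemma 4.2(i) yield

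$$\mathbb P\big(\rho(\hat\delta-\delta^*)\le r_\alpha^\circ\big)\ge\mathbb P\Big(\rho(Z)\le q\prod_iY_i^{w_i/2}\Big)\ge\mathbb P\big(\rho(Z)\le q\sqrt{v_w}\big)=1-\alpha .$$

This proves (2.3). ∎

### 4.2 Proof of Theorem 2.2

Under proportionality, $A_i=w_iI$ for a deterministic $w\in\Delta_k$ with positive entries. We use the weighted matrix geometric mean [19],

$$C\,\#_\lambda D=C^{1/2}(C^{-1/2}DC^{-1/2})^\lambda C^{1/2},\qquad0\le\lambda\le1 .$$

The definition shows that $(sC)\#_\lambda(tD)=s^{1-\lambda}t^\lambda\,C\#_\lambda D$ for $s,t>0$, and that $(C\#_\lambda D)^{-1}=C^{-1}\#_\lambda D^{-1}$. The scalar inequality $x^\lambda\le1-\lambda+\lambda x$ gives $C\#_\lambda D\preceq(1-\lambda)C+\lambda D$.

Put $G_1=U_1$ and $G_j=G_{j-1}\#_{\lambda_j}U_j$, where $\lambda_j=w_j/(w_1+\dots+w_j)$. Let $G=G_k$. Apply the three properties inductively, first to the matrices $t_iU_i$ and then to $t_iU_i^{-1}$. For all $t_i>0$ this gives

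$$\Big(\prod_it_i^{w_i}\Big)G\preceq\sum_iw_it_iU_i,\qquad\Big(\prod_it_i^{w_i}\Big)G^{-1}\preceq\sum_iw_it_iU_i^{-1}. \tag{4.5}$$

The first inequality with $t_i=1/v_i$ shows that the conditional covariance in (2.1) is at least $G/v_w$. Let $q$ and $W$ be given by Lemma 4.1 for $v=v_w$. By that lemma and Theorem A.2,

$$r_\alpha^J\ge Q_{v_w}(G)\ge q\exp\big\{\tfrac12\operatorname{Tr}(W\log G)\big\}.$$

Now put $u_i=1/(\theta^\top U_i^{-1}\theta)$. The second inequality in (4.5) with $t_i=u_i$ gives $1/(\theta^\top G^{-1}\theta)\ge\prod_iu_i^{w_i}$. Given $\theta$, the $u_i$ are independent and distributed as the $v_i$, by Lemma A.1(ii).

The construction of $G$ commutes with orthogonal conjugation, so Lemma 4.4 applies to $G$. Hence

$$\exp\operatorname{Tr}(W\log G)\ \trianglerighteq\ \frac1{\theta^\top G^{-1}\theta}\ \trianglerighteq\ v_w .$$

By Lemma 4.2(i), the coverage is at least $\mathbb P(\rho(Z)\le q\sqrt{v_w})=1-\alpha$. The upper bound is proved in Appendix B.1. ∎

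## Appendix A: Auxiliary results

**Lemma A.1** ([13]; [21, Theorem 3.2.12]).

*(i) For one sample with $\nu=n-1\ge p$, take the prior $\det(\Sigma)^{-(p+1+b)/2}d\mu\,d\Sigma$ with $\nu+b>p-1$. The posterior of $\Sigma$ is $\mathcal{IW}_p(\nu\hat\Sigma,\nu+b)$. The posterior density of $\mu$ is proportional to*

$$\big(1+n(\mu-\bar X)^\top\hat\Sigma^{-1}(\mu-\bar X)/\nu\big)^{-(n+b)/2},$$

*which is the law (2.5).*

*(ii) If $\nu U$ is a standard $p\times p$ Wishart matrix with $\nu\ge p$ degrees of freedom and $\|a\|=1$, then $1/(a^\top U^{-1}a)\sim\chi^2_{\nu-p+1}/\nu$.*

**Theorem A.2** (Anderson [1]). *If $K=-K$ is convex and $0\preceq C\preceq D$, then $\mathbb P(C^{1/2}Z\in K)\ge\mathbb P(D^{1/2}Z\in K)$.*

**Theorem A.3** (Prékopa [22]). *If $F(x,y)$ is log-concave, then so is $x\mapsto\int F(x,y)\,dy$. In particular, convolutions of log-concave densities are log-concave.*

**Theorem A.4** ((B)-theorem, diagonal form [6]). *If $K=-K\subset\mathbb R^p$ is convex, then*

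$$(t_1,\dots,t_p)\mapsto\gamma\big(\operatorname{diag}(e^{t_1},\dots,e^{t_p})K\big)$$

*is log-concave on $\mathbb R^p$.*

**Theorem A.5** (Operator Jensen inequality for the logarithm [15]). *If $\sum_iC_i^\top C_i=I$ and all $X_i\succ0$, then*

$$\log\Big(\sum_iC_i^\top X_iC_i\Big)\succeq\sum_iC_i^\top(\log X_i)C_i .$$

**Lemma A.6** ([7]). *For $U$ as in Lemma A.1(ii) and $t>0$,*

$$\mathbb P\big(\|U\|_\infty^{1/2}>1+\sqrt{p/\nu}+t\big)\le e^{-\nu t^2/2}.$$

## Appendix B: Auxiliary proofs

### B.1 Proof of (2.4) for both radii

We keep the normalization of Section 4. We may assume that $\nu_i\ge2p$ for all $i$, since otherwise the bound is trivial.

Put $m=\max_i\|U_i\|_\infty$ and $\underline v=\min_iv_i$. The conditional covariances in (2.1) and (2.2) are at most $(m/\underline v)I$. By Theorem A.2, both $r_\alpha^\circ$ and $r_\alpha^J$ are at most $\bar q\sqrt m$, where $\bar q=Q_{\underline v}(I)$.

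The density of $\log\|Z\|$ has maximum $2(p/2)^{p/2}e^{-p/2}/\Gamma(p/2)\le\sqrt{p/\pi}$. The density of $\log\rho(Z)\stackrel d=\log\|Z\|+\log\rho(\theta)$ obeys the same bound. Hence the excess coverage is at most

$$\mathbb P\big(\rho(Z)\le\bar q\sqrt m\big)-\mathbb P\big(\rho(Z)\le\bar q\sqrt{\underline v}\big)\lesssim\sqrt p\,\sum_i\Big(\mathbb E\max\{0,\log\|U_i\|_\infty\}+\mathbb E|\log v_i|\Big).$$

By Lemma A.6, the first expectation is $\lesssim\sqrt{p/\nu_i}$. For the second, let $\psi$ be the digamma function and $a_i=(\nu_i-p+1)/2\ge\nu_i/4$. Then

$$|\mathbb E\log v_i|=|\psi(a_i)-\log(\nu_i/2)|\lesssim p/\nu_i,\qquad\operatorname{Var}(\log v_i)=\psi'(a_i)\lesssim1/\nu_i .$$

So the second expectation is also $\lesssim\sqrt{p/\nu_i}$. ∎

### B.2 Proof of Theorem 2.3

(i) For $b\le0$, the variable $v^{(b)}$ is stochastically no larger than $v^{(0)}$. The credible radius is therefore at least $r_\alpha^J$, and Theorem 2.2 applies.

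(ii) Use the normalization of Section 4. Put $v=v^{(b)}$, $K=\{\rho\le1\}$ and $c_K=(2\pi)^{-p/2}\operatorname{vol}(K)$. For fixed $C\succ0$, dominated convergence gives

$$\mathbb P\big(\rho(C^{1/2}Z)\le r\sqrt v\big)\sim c_K\,r^p\det(C)^{-1/2}\,\mathbb Ev^{p/2},\qquad r\to0 .$$

Also $\gamma(rK)\sim c_Kr^p$ as $r\to0$. Hence, as $\alpha\to1$,

$$\frac{\gamma(Q_v(U)K)}{1-\alpha}\to\frac{\det(U)^{1/2}}{\mathbb Ev^{p/2}}\quad\text{almost surely}.$$

By Theorem A.2, the left side is at most $\|U\|_\infty^{p/2}\,c_KQ_v(I)^p/(1-\alpha)$. The deterministic factor here stays bounded, so we may take expectations. The expectation of the left side is $C_b(\alpha)/(1-\alpha)$.

Finally, the polar formula for the volume of an ellipsoid and Lemma A.1(ii) give

$$\mathbb E\det(U)^{1/2}=\mathbb E(\theta^\top U^{-1}\theta)^{-p/2}=\mathbb E(v^{(0)})^{p/2}.$$

The moment $\mathbb E(v^{(b)})^{p/2}$ is strictly increasing in $b$, which completes (ii).

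(iii) We compare with a rotation test [20]. A related use of convexity for sign changes appears in [2].

Let $E$ be the $n\times p$ matrix with rows $(X_j-\mu^*)^\top$. Put $f(x)=\rho(E^\top x)$ and $e=n^{-1/2}(1,\dots,1)^\top$, so that $\sqrt n\,\rho(\bar X-\mu^*)=f(e)$. Let $\phi$ be uniform on the unit sphere of $\mathbb R^n$ and independent of $E$. Define

$$s=\phi^\top e,\qquad T=\frac{\phi-se}{1-s}.$$

The vector $T$ is rotation invariant in $e^\perp$. Since $(1+s)/2$ has the Beta$(\nu/2,\nu/2)$ law, $\|T\|^2=(1+s)/(1-s)$ is distributed as a ratio of two independent $\chi^2_\nu$ variables. For a standard Gaussian vector $g$ in $e^\perp$ we have $E^\top g\sim\mathcal N(0,\nu\hat\Sigma)$ given $E$. Thus, given $E$, the variable $f(T)$ has the law of $\sqrt n\,\rho(\mu-\bar X)$ under (2.5) with $b=p-1$.

If $0\le s<1$, then $\phi=se+(1-s)T$ is a convex combination. So $f(\phi)\ge f(e)$ implies $f(T)\ge f(e)$. As $f$ is even,

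$$\pi(E):=\mathbb P\big(f(\phi)\ge f(e)\mid E\big)\le2\,\mathbb P\big(f(T)\ge f(e)\mid E\big).$$

If the credible ball misses $\mu^*$, the right side is at most $2\alpha$.

The law of $E$ is invariant under left multiplication by orthogonal matrices. Hence the law of $\pi(E)$ does not change if $e$ is replaced by an independent copy of $\phi$. It follows that $\mathbb P(\pi(E)\le2\alpha)\le2\alpha$. The argument does not use $n>p$. ∎
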